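\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{\bf The heat equation with absorption: uniqueness and stability of sign-changing very singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the radially symmetric very singular self-similar solutions, of arbitrary sign, to
$$
\partial_tu=\Delta u-|u|^{p-1}u, \qquad (x,t)\in\real^N\times(0,\infty), \qquad p>1.
$$
For $N\geq2$ and every integer $k\geq0$ with
$$
p<p_k=1+\frac{2}{N+2k},
$$
there is, up to sign, \emph{exactly one} such solution whose profile has $k$ zeros. It is nondegenerate and has Morse index $k$ among radial functions. As a consequence, the solution of Brezis, Peletier and Terman and its opposite are the only stable very singular self-similar solutions, radial or not, and they attract all but at most one member of any ordered family of compactly supported data. On the line the picture is different: for $N=1$ and $p$ close to $1$, the dipole solution is stable, and it coexists with asymmetric very singular solutions having one zero.
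\end{abstract}

\section{Introduction and main results}

This paper is devoted to the sign-changing self-similar solutions to the heat equation with absorption
\begin{equation}\label{eq}
\partial_tu=\Delta u-|u|^{p-1}u, \qquad (x,t)\in\real^N\times(0,\infty), \qquad p>1.
\end{equation}
Two rates of decay compete in Eq.~\eqref{eq}. Absorption alone produces the rate $t^{-1/(p-1)}$. Diffusion alone produces the rate $t^{-N/2}$ for positive solutions, and the faster rates $t^{-N/2-k}$ for radial solutions with vanishing moments. The two coincide at the critical exponents
$$
p_k=1+\frac{2}{N+2k}, \qquad k=0,1,2,\dots
$$
Below these exponents there appear \emph{very singular solutions}, which satisfy, for every $\epsilon>0$,
\begin{equation}\label{VSS}
\lim_{t\to0}\sup_{|x|>\epsilon}|u(x,t)|=0, \qquad \lim_{t\to0}\int_{|x|<\epsilon}|u(x,t)|\,dx=\infty.
\end{equation}

The positive theory dates from the 1980s. Brezis, Peletier and Terman \cite{BPT} proved existence and uniqueness of a positive radial very singular self-similar solution for $p<p_0$, see also \cite{GKS}. It describes the large time behavior of non-negative, rapidly decaying solutions \cite{KP,EKM}. Sign-changing self-similar solutions were obtained by shooting and by variational methods, see \cite{W,EK,CDEW}, and the influence of sign changes on the large time behavior is studied in \cite{MY,CDEW,MTW}. Uniqueness is known when the nodal set is prescribed, since the problem then reduces to one for positive solutions. This is the case of the dipole solution in a half-space \cite{MV}, recently extended to weighted absorption in \cite{AJ}. The nodal spheres of a radial profile, however, are unknowns of the problem. To the best of our knowledge, it has remained open for every $k\geq1$ whether a radial very singular profile is determined by its number $k$ of zeros.

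Results of this kind are available for other equations. We mention \cite{Y} for the heat equation with a source in a range of exponents, \cite{Ka,Ta} for sublinear problems in a ball, Tang's theorem \cite{Tang} on the bound states of the focusing Schr\"odinger equation, and the recent preprint \cite{HP} on the focusing equation with harmonic potential. In this paper we answer the question for Eq.~\eqref{eq} in every dimension $N\geq2$ and for all exponents, and we show that its analogue on the whole line has a negative answer.

\medskip

\noindent\textbf{Main results.} We write self-similar solutions as
\begin{equation}\label{SSS}
u(x,t)=\Big(\frac{\alpha}{t}\Big)^{\alpha}f(y), \qquad y=\frac{x}{\sqrt t}, \qquad \alpha=\frac{1}{p-1}.
\end{equation}
Then Eq.~\eqref{eq} becomes
\begin{equation}\label{ell}
\cL f+g(f)=0, \qquad \cL=\Delta+\frac y2\cdot\nabla, \qquad g(w)=\alpha\big(w-|w|^{p-1}w\big).
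\end{equation}
A \emph{very singular profile} is a solution $f\not\equiv0$ to \eqref{ell} in $\real^N$ such that $|y|^{2\alpha}f(y)\to0$ as $|y|\to\infty$, which is the first condition in \eqref{VSS}. Such a profile has Gaussian decay (Lemma \ref{lem.gauss}) and exists only if $\alpha>N/2$, so the second condition in \eqref{VSS} holds too. The maximum principle gives $|f|<1$. Thus, up to sign, the radial very singular profiles are among the solutions $f(\cdot;A)$ to
\begin{equation}\label{ODE}
f''+\Big(\frac{N-1}{\xi}+\frac{\xi}{2}\Big)f'+g(f)=0, \qquad f(0)=A, \qquad f'(0)=0,
\end{equation}
with $\xi=|y|$ and $A\in(0,1)$. Let $G(w)=\int_0^wg$. Since $(f')^2/2+G(f)$ is non-increasing, these solutions are global and satisfy $|f|\leq A$.

Set $\rho(y)=e^{|y|^2/4}$, and let $L^2_\rho$, $H^1_\rho$ be the corresponding weighted spaces. The operator $-\cL-g'(f)$ is self-adjoint in $L^2_\rho$ with compact resolvent \cite{EK}. We denote by $\mu_1(f)$ its lowest eigenvalue, and we call $f$ \emph{stable} if $\mu_1(f)\geq0$, \emph{strictly stable} if $\mu_1(f)>0$ and \emph{unstable} if $\mu_1(f)<0$. Our first result is the complete radial classification.

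\begin{theorem}\label{th.class}
Let $N\geq2$, $p>1$, and let $n$ be the number of integers $k\geq0$ such that $p<p_k$. There exist $1=A_{-1}>A_0>\dots>A_{n-1}>A_n=0$ with the following properties.

(a) For $0\leq k\leq n-1$, the function $f_k=f(\cdot;A_k)$ is a very singular profile with exactly $k$ zeros in $(0,\infty)$. There are no radial very singular profiles other than $\pm f_0,\dots,\pm f_{n-1}$.

(b) For $0\leq k\leq n$ and $A\in(A_k,A_{k-1})$, the solution $f(\cdot;A)$ has exactly $k$ zeros in $(0,\infty)$.

(c) On radial functions, the operator $-\cL-g'(f_k)$ has trivial kernel and exactly $k$ negative eigenvalues.
\end{theorem}

Here $f_0$ is the profile of \cite{BPT}. What is new is the uniqueness for $k\geq1$, together with parts (b) and (c); the proof gives existence at no extra cost. The Morse indices have consequences for solutions without any symmetry. Given a solution $u$ to Eq.~\eqref{eq}, define the \emph{rescaled solution} $W$ by
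$$
u(x,t)=\Big(\frac{\alpha}{1+t}\Big)^{\alpha}W\Big(\frac{x}{\sqrt{1+t}},\ln(1+t)\Big), \qquad \text{so that} \qquad \partial_\tau W=\cL W+g(W).
$$

\begin{theorem}\label{th.stab}
Let $N\geq2$ and $1<p<p_0$.

(a) The profiles $\pm f_0$ are strictly stable. Every other very singular profile, radial or not, is unstable.

(b) If $u(\cdot,0)\in C_c(\real^N)$ is radial, then $W(\cdot,\tau)$ converges uniformly as $\tau\to\infty$ to one of the functions $0,\pm f_0,\dots,\pm f_{n-1}$.

(c) Let $\underline u_0\leq\overline u_0$ be two different functions in $C_c(\real^N)$. Then at least one of the two corresponding rescaled solutions converges uniformly to $f_0$ or to $-f_0$.
\end{theorem}

In particular, on a line of data $u_0+\theta v_0$, $\theta\in\real$, with $u_0,v_0\in C_c(\real^N)$ and $0\leq v_0\not\equiv0$, at most one value of $\theta$ escapes convergence to $\pm f_0$.

When $N=1$, all the profiles solve an ordinary differential equation on $\real$, and one may ask whether they are determined by their number of zeros. For $1<p<2$ there is a unique odd very singular profile $f_{\rm d}$ which is positive on $(0,\infty)$, the \emph{dipole} (see Lemma \ref{lem.half}).

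\begin{theorem}\label{th.one}
Let $N=1$. There is $p_*\in(1,2)$ such that the following hold for $1<p<p_*$.

(a) The dipole $f_{\rm d}$ is strictly stable, with no symmetry imposed on the perturbations.

(b) There is a very singular profile $f$ with exactly one zero $\xi_0$, such that $\xi_0>0$ and $f'(\xi_0)>0$. Hence $f_{\rm d}$, $f$ and $-f(-\,\cdot)$ are three different very singular profiles with one zero and the same sign pattern.
\end{theorem}

\noindent\textbf{Remark.} Theorem \ref{th.one} does not exclude uniqueness within the class of even profiles when $N=1$. Our argument does not decide this point, and we leave it open. Nor do we classify the non-radial profiles for $N\geq2$.

\medskip

\noindent\textbf{Organization of the paper.} Following the method of Coffman and Kwong \cite{Co,Kw}, we derive uniqueness from a count of the zeros of $\phi=\partial_Af$. The difficulty is to bound their number from below. The usual comparison of $\phi$ with $f'$ works where the friction coefficient in \eqref{ODE} decreases, and this fails for $\xi^2>2(N-1)$. In Section \ref{sec.tr} we transform \eqref{ODE} into an oscillator whose friction decreases everywhere and vanishes exactly where the linear restoring force is strongest. Section \ref{sec.prep} collects preparatory results on the behavior at infinity. In Section \ref{sec.mon} we count the zeros of $\phi$ and deduce that the number of zeros of $f(\cdot;A)$ is monotone in $A$. The theorems are proved in Section \ref{sec.pf}.

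\section{The transformation. An oscillator with decreasing friction}\label{sec.tr}

Throughout this section $N\geq2$ and $p<p_1$, that is, $\alpha>N/2+1$. We set
\begin{equation}\label{par}
\nu=\frac{N-2}{4}\geq0, \qquad q=\frac{p-1}{2}=\frac1{2\alpha}<\frac14, \qquad \Lambda=\alpha-\nu>\nu+2.
\end{equation}
For a parameter $\varepsilon\in(0,q)$ to be chosen below, let
\begin{equation}\label{change}
X=\frac{\xi^2}{4(2-\varepsilon)}, \qquad \eta=\ln X, \qquad f=X^{-\nu}e^{-X}z.
\end{equation}
We use dots for derivatives in $\eta$, and we abbreviate
$$
b=\nu+X, \qquad D=\alpha-b=\Lambda-X.
$$
Equation \eqref{ODE} reads $\ddot f+(2\nu+(2-\varepsilon)X)\dot f+(2-\varepsilon)Xg(f)=0$. Therefore
$$
\ddot z-\varepsilon X\dot z+\Pi z-K|z|^{p-1}z=0,
$$
where
$$
\Pi=(2-\varepsilon)\alpha X-X-b(b-\varepsilon X), \qquad K=(2-\varepsilon)\alpha X\big(X^{-\nu}e^{-X}\big)^{p-1}.
$$
Note that $\dot K=2qDK$. We finally pass to the variable $s=\int_{-\infty}^{\eta}\sqrt K\,d\eta\in(0,s_\infty)$ and arrive at
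\begin{equation}\label{osc}
z_{ss}+Hz_s+Uz-|z|^{p-1}z=0, \qquad H=\frac{qD-\varepsilon X}{\sqrt K}, \qquad U=\frac{\Pi}{K}.
\end{equation}
Since $\dot\Pi=(2-\varepsilon)XD-X+\varepsilon X^2$, we have
\begin{equation}\label{Sigma}
U_s=2qK^{-3/2}\,\Sigma, \qquad \Sigma=\alpha\dot\Pi-D\Pi=Db(b-\varepsilon X)-X(b-\alpha\varepsilon X).
\end{equation}
Thus $\Sigma$ is a cubic polynomial in $X$. We choose $\varepsilon$ so that $H$ and $U_s$ change sign at the same point.

\begin{lemma}\label{lem.eps}
There is $\delta\in(0,1)$ such that, with $X_*=\Lambda-\delta$ and $\varepsilon=q\delta/X_*$,
$$
qD-\varepsilon X=(q+\varepsilon)(X_*-X), \qquad \Sigma=(X_*-X)\,T,
$$
where $T=T_2X^2+T_1X+T_0$ with $T_2=1-\varepsilon$, $T_1\geq\nu T_2$ and $T_0\geq\nu^2$.
\end{lemma}

\begin{proof}
For any $\delta\in(0,1)$ we have $X_*>1$, hence $0<\varepsilon<q$, and the first identity holds. At $X=X_*$ we have $D=\delta$, $b=\alpha-\delta$ and $\varepsilon X=q\delta$, so that
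$$
\Sigma(X_*)=\delta b(b-q\delta)-X_*\Big(b-\frac\delta2\Big).
$$
This expression is negative for $\delta=0$. It is positive for $\delta=1$, because $b\geq X_*>1$ and $q<1/2$. We fix $\delta\in(0,1)$ at which it vanishes, and then $\Sigma$ factorizes as stated. Comparing the coefficients of $X^3$, $1$ and $X$ gives $T_2=1-\varepsilon$, $X_*T_0=\Lambda\nu^2$ and
$$
X_*T_1=T_0-\nu^2+\nu\big[(2-\varepsilon)\Lambda-1\big]\geq\nu(1-\varepsilon)\Lambda.
$$
The bounds on $T_0$ and $T_1$ follow from $\Lambda>X_*$.
\end{proof}

From now on $\varepsilon$ has this value, and $s_*$ is the value of $s$ at $X=X_*$. Both $H$ and $U_s$ are positive on $(0,s_*)$ and negative on $(s_*,s_\infty)$. We introduce
\begin{equation}\label{weights}
\varrho=X^{q\Lambda}e^{-(q+\varepsilon)X}, \qquad \chi=X^{-q\Lambda}, \qquad \Psi=\varrho\chi^2U_s,
\end{equation}
and observe that $\varrho_s=H\varrho$. The uniqueness proof rests on the next two properties.

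\begin{lemma}\label{lem.key}
(a) We have $\chi_s^2+H_s\chi^2<0$ on $(0,s_\infty)$.

(b) The function $\Psi$ is decreasing on $(0,s_\infty)$ and vanishes at $s_*$.
\end{lemma}

\begin{proof}
(a) Using $qD\leq1/2$ and $2q\Lambda\leq1$, we compute
\begin{align*}
-KH_s&=(q+\varepsilon)X+qD(qD-\varepsilon X)\geq qX+q^2(\Lambda-X)^2\\
&=q^2\Lambda^2+qX(1-2q\Lambda)+q^2X^2>q^2\Lambda^2=K\chi_s^2/\chi^2.
\end{align*}

(b) By Lemma \ref{lem.eps}, $\Psi=2q\varrho\chi^2K^{-3/2}(X_*-X)T$. Let
$$
\Theta=2-\frac{\dot T}{T}=\frac{T_1X+2T_0}{T}\in[0,2].
$$
Since $2q(\Lambda+D)=2-(2\nu+X)/\alpha$, we find for $X\neq X_*$ that
\begin{equation}\label{logPsi}
\begin{split}
\frac{d}{d\eta}\ln|\Psi|&=(qD-\varepsilon X)-2q\Lambda-3qD+\frac{X}{X-X_*}+\frac{\dot T}{T}\\
&=-\Theta+\frac{X}{X-X_*}-\varepsilon X+\frac{2\nu+X}{\alpha}.
\end{split}
\end{equation}
We must show that this is negative for $X<X_*$ and positive for $X>X_*$.

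\smallskip

\noindent\textbf{Case 1: $X<X_*$.} Here $0<X_*-X<\alpha-b$, so $X/(X_*-X)>X/\alpha+Xb/\alpha^2$. It is thus enough to prove that
\begin{equation}\label{Theta}
\Theta+\frac{Xb}{\alpha^2}\geq\frac{2\nu}{\alpha}.
\end{equation}
If $X\leq\nu$, then $T_2X^2\leq T_0$, whence $\Theta\geq1>2\nu/\alpha$. If $X>\nu$, we use
$$
\Theta\geq\frac{T_1X+T_0}{T}\geq\frac{T_1}{T_2X+T_1}\geq\frac{\nu}{b}
$$
and obtain \eqref{Theta} from $\nu/b+\nu b/\alpha^2\geq2\nu/\alpha$.

\smallskip

\noindent\textbf{Case 2: $X=X_*+r$ with $r>0$.} Now $\varepsilon X=q\delta+\varepsilon r$ and $(2\nu+X)/\alpha\geq1-2q\delta+2qr$. Since $\Theta\leq2$, the expression \eqref{logPsi} is at least
$$
\frac{X_*}{r}+(2q-\varepsilon)r-3q\delta>\frac1r+qr-3q\geq2\sqrt q-3q>0,
$$
where the last inequality follows from $q<1/4$.
\end{proof}

\section{Some preparatory results}\label{sec.prep}

In this section $N\geq1$ and $p>1$ are arbitrary. We use two standard facts.

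$\bullet$ The eigenvalues of $-\cL$ on radial functions in $L^2_\rho$ are $N/2+j$, $j=0,1,2,\dots$, and they are simple (see \cite{EK}).

$\bullet$ (Oscillation theorem, \cite[Chapter 14]{We}.) Let $\Omega$ be bounded, continuous and radial. The number of negative eigenvalues of $-\cL-\Omega$ on radial functions equals the number of zeros in $(0,\infty)$ of the radial solution to $\cL v+\Omega v=0$, $v(0)=1$.

\smallskip

On $[-1,1]$ we have $-1\leq g'\leq\alpha$. Hence profiles with values in $[-1,1]$, their differences and their variations all solve linear equations $\cL v+\Omega v=0$ with $-1\leq\Omega\leq\alpha$. We begin with the decay of solutions to such equations.

\begin{lemma}\label{lem.gauss}
Let $\cL v+\Omega v=0$ outside a ball, with $\Omega$ bounded and $\Omega\leq\alpha$. If $|y|^{2\alpha}v(y)\to0$ as $|y|\to\infty$, then for large $|y|$
$$
|v(y)|\leq Ce^{-3|y|^2/16}, \qquad |v(y)|+|\nabla v(y)|\leq Ce^{-|y|^2/6}.
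$$
In particular, very singular profiles belong to $H^1_\rho$.
\end{lemma}

\begin{proof}
The functions $v_1=|y|^{-2\alpha}+|y|^{-2\alpha-1}$ and $v_2=e^{-3|y|^2/16}$ satisfy $(\cL+\alpha)v_i<0$ for $|y|\geq R$, if $R$ is large. Choose $C$ with $|v|\leq Cv_2$ on $\{|y|=R\}$. The quotient $(\pm v-Cv_2)/v_1$ tends to zero at infinity. If it had a positive maximum $m$ in $\{|y|>R\}$, the strict supersolution $Cv_2+mv_1$ would touch the solution $\pm v$ from above, which is impossible. This proves the first bound. The second one follows from interior estimates on balls of radius $1/|y|$.
\end{proof}

In the radial case we obtain an alternative which can be decided at a finite point. Let $\kappa=\sqrt\alpha$ and $R_0=5\kappa$.

\begin{lemma}\label{lem.alt}
Let $\Omega\leq\alpha$ be bounded and continuous on $[R_0,\infty)$, and let $v\not\equiv0$ solve
$$
v''+\Big(\frac{N-1}{\xi}+\frac\xi2\Big)v'+\Omega v=0.
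$$
Then exactly one of the following holds.

(S) We have $v(v'+\kappa v)>0$ at some $R\geq R_0$. In this case the same inequality holds on $[R,\infty)$, and $|v(\xi)|\geq|v(R)|e^{-\kappa(\xi-R)}$ there.

(F) We have $v(v'+\kappa v)\leq0$ on $[R_0,\infty)$. In this case $v$ has no zeros in $[R_0,\infty)$ and satisfies the bounds of Lemma \ref{lem.gauss}.
\end{lemma}

\begin{proof}
The function $P=-v'/v$ solves $P'=P^2-((N-1)/\xi+\xi/2)P+\Omega$. If $P=\kappa$ at some $\xi\geq R_0$, then $P'\leq2\kappa^2-5\kappa^2/2<0$. The region $\{P<\kappa\}$ is therefore positively invariant. Since $P\to+\infty$ on the left of a zero of $v$, a solution in this region has no further zeros, and (S) follows. In the remaining case $v$ has no zeros, since $P\to-\infty$ on the right of a zero. Thus $P\geq\kappa$, so $|v|\leq Ce^{-\kappa\xi}$ and Lemma \ref{lem.gauss} applies.
\end{proof}

We call $v$ \emph{slow} in case (S) and \emph{fast} in case (F). The two lemmas show that being fast is equivalent to $\xi^{2\alpha}v\to0$, and also to $v\in L^2_\rho$ near infinity. In particular, $f(\cdot;A)$ is a very singular profile if and only if it is fast. Moreover, the number $\cZ(A)$ of zeros of $f(\cdot;A)$ in $(0,\infty)$ is always finite, and these zeros are simple.

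Since $g$ is $C^1$, the variation $\phi=\partial_Af(\cdot;A)$ exists and solves
\begin{equation}\label{var}
\cL\phi+g'(f)\phi=0, \qquad \phi(0)=1, \qquad \phi'(0)=0.
\end{equation}
The upper bound on its number of zeros is a classical Sturm comparison.

\begin{lemma}\label{lem.upper}
Assume that $f=f(\cdot;A)$ is fast and has $k$ zeros. Then $p<p_k$ and $\phi$ has at most $k$ zeros. If $\phi$ is fast, it has at most $k-1$ zeros.
\end{lemma}

\begin{proof}
The restrictions of $f$ to its $k+1$ nodal regions have disjoint supports, and each of them satisfies
$$
\int|\nabla v|^2\rho=\int g(v)v\rho<\alpha\int v^2\rho.
$$
By the min-max principle $N/2+k<\alpha$, that is, $p<p_k$.

Next, let $\cW=\xi^{N-1}\rho\,(f\phi'-f'\phi)$. Since $g(w)-wg'(w)=|w|^{p-1}w$, we have $\cW'=\xi^{N-1}\rho\,|f|^{p-1}f\phi$. Let $I$ be a nodal interval of $\phi$, possibly the first one, and possibly the unbounded one if $\phi$ is fast. Suppose that $f$ has no zero in the interior of $I$. We may assume $f>0$ and $\phi>0$ there. Then $\cW$ is increasing on $I$, while it is non-negative at the left endpoint and non-positive at the right endpoint. This is a contradiction. Hence every such interval contains a zero of $f$.
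\end{proof}

\section{Monotonicity}\label{sec.mon}

We now let $N\geq2$ and prove the lower bound on the number of zeros of $\phi$. In the next two lemmas $f=f(\cdot;A)$ is fast and has at least one zero. By Lemma \ref{lem.upper} we have $p<p_1$, so the results of Section \ref{sec.tr} are available. Let $z$ be given by \eqref{change} and put $\psi=X^\nu e^X\phi$.

For a zero $s_0$ of $z$, let $(s_-,s_+)$ be the largest open interval containing $s_0$ on which $z_s\neq0$. We call it the \emph{swing} through $s_0$. Swings through different zeros are disjoint, because $z$ is strictly monotone on each of them. Moreover,
\begin{equation}\label{signs}
zz_s<0 \ \text{ on } (s_-,s_0), \qquad zz_s>0 \ \text{ on } (s_0,s_+).
\end{equation}
By Lemma \ref{lem.gauss}, $|f|\leq Ce^{-7X/6}$, so $z\to0$ as $s\to s_\infty$. Therefore $s_+<s_\infty$ and $z_s(s_+)=0$. If $N\geq3$, then also $z\to0$ as $s\to0$, and so $s_->0$ and $z_s(s_-)=0$.

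If $N=2$, it may happen that $s_-=0$. In this dimension $\nu=0$ and $q\Lambda=1/2$, and $s$ is a smooth odd function of $\xi$ with positive derivative. Hence $z$ and $\psi$ are even $C^2$ functions of $s$, $U$ is smooth and even, and
\begin{equation}\label{N2}
z_s(0)=\psi_s(0)=0, \qquad \psi(0)=1, \qquad \varrho\chi^2\sim\frac{C}{s}, \qquad \Psi=O(1) \qquad \text{as } s\to0,
\end{equation}
with $C>0$. Thus $z_s(s_\pm)=0$ in all cases.

The following lemma combines the monotonicity of $\Psi$ with a comparison of successive amplitudes, in the spirit of the Sonin--P\'olya theorem \cite[Section 7.31]{Sz}.

\begin{lemma}\label{lem.swing}
On every swing, $\displaystyle\int_{s_-}^{s_+}\Psi zz_s\,ds\leq0$.
\end{lemma}

\begin{proof}
For $M>0$, set
$$
E=\frac{z_s^2}{2}+\frac{U}{2}(z^2-M^2)-\frac{|z|^{p+1}-M^{p+1}}{p+1}.
$$
By \eqref{osc}, $E_s=-Hz_s^2+\frac12U_s(z^2-M^2)$.

\smallskip

\noindent\textbf{Case 1: $s_0\leq s_*$.} Let $s_1=\min\{s_+,s_*\}$ and $M=|z(s_-)|$. We claim that $|z(s_1)|\leq M$. Otherwise there is $s_2\in(s_0,s_1)$ with $|z(s_2)|=M$ and $|z|<M$ on $(s_-,s_2)$. On this interval $H>0$ and $U_s>0$, so $E_s<0$. This contradicts $E(s_-)=0\leq E(s_2)$.

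On $(s_1,s_+)$ we have $\Psi zz_s\leq0$. On the whole swing, \eqref{signs} and Lemma \ref{lem.key}(b) give $\Psi zz_s\leq\Psi(s_0)zz_s$. Since $\Psi(s_0)\geq0$,
$$
\int_{s_-}^{s_+}\Psi zz_s\,ds\leq\int_{s_-}^{s_1}\Psi zz_s\,ds\leq\frac{\Psi(s_0)}{2}\big(z(s_1)^2-M^2\big)\leq0.
$$

\noindent\textbf{Case 2: $s_0>s_*$.} Let $s_1=\max\{s_-,s_*\}$ and $M=|z(s_+)|$. If $|z(s_1)|>M$, there is $s_2\in(s_1,s_0)$ with $|z(s_2)|=M$ and $|z|<M$ on $(s_2,s_+)$. On this interval $H<0$ and $U_s<0$, so $E_s>0$, which contradicts $E(s_2)\geq0=E(s_+)$. Hence $|z(s_1)|\leq M$. Now $\Psi zz_s\leq0$ on $(s_-,s_1)$ and $\Psi(s_0)<0$, and therefore
$$
\int_{s_-}^{s_+}\Psi zz_s\,ds\leq\int_{s_1}^{s_+}\Psi zz_s\,ds\leq\frac{\Psi(s_0)}{2}\big(M^2-z(s_1)^2\big)\leq0. \qedhere
$$
\end{proof}

We next compare $\psi$ with $\chi z_s$ by means of Picone's identity.

\begin{lemma}\label{lem.lower}
The function $\psi$ has a zero in every swing.
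\end{lemma}

\begin{proof}
Let $\mathcal M=\partial_s^2+H\partial_s+U-p|z|^{p-1}$ and $v=z_s$. Differentiating \eqref{osc} with respect to $A$ and to $s$ gives
$$
\mathcal M\psi=0, \qquad \mathcal Mv=-H_sv-U_sz.
$$
Suppose that $\psi\neq0$ on $(s_-,s_+)$, and define there
$$
Y=v_s-v\frac{\psi_s}{\psi}, \qquad J=\varrho\chi^2vY.
$$
Since $(\varrho vY)_s=\varrho Y^2+\varrho v\,\mathcal Mv$, we obtain
$$
J_s=\varrho(\chi Y+\chi_sv)^2-\varrho\big(\chi_s^2+H_s\chi^2\big)v^2-\Psi zz_s.
$$
Lemmas \ref{lem.key}(a) and \ref{lem.swing} then give $J(s_+)>J(s_-)$, the values being understood as limits.

On the other hand, $J\to0$ at any endpoint lying in $(0,s_\infty)$. Indeed, $v$ vanishes there and $\psi$ has at most a simple zero, so $Y$ stays bounded. If $N=2$ and $s_-=0$, then \eqref{N2} gives $J\to Cz_{ss}(0)^2\geq0$ as $s\to0$. In all cases $J(s_+)=0\leq J(s_-)$, a contradiction.
\end{proof}

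We can now describe how $\cZ$ changes with the shooting parameter.

\begin{lemma}\label{lem.mon}
Let $N\geq2$ and $A_*\in(0,1]$, and put $f=f(\cdot;A_*)$ and $k=\cZ(A_*)$.

(a) If $f$ is slow, then $f(\cdot;A)$ is slow and $\cZ(A)=k$ for all $A\in(0,1]$ close to $A_*$.

(b) If $f$ is fast, then $\phi$ is slow and has exactly $k$ zeros. For $A\neq A_*$ close to $A_*$, the solution $f(\cdot;A)$ is slow, with $\cZ(A)=k$ if $A>A_*$ and $\cZ(A)=k+1$ if $A<A_*$.
\end{lemma}

\begin{proof}
(a) The inequality in (S) at a fixed point $R$ persists when $A$ varies slightly, and so does the number of zeros in $(0,R]$. By Lemma \ref{lem.alt} there are no zeros beyond $R$.

(b) By Lemma \ref{lem.lower}, $\phi$ has at least $k$ zeros (there is nothing to prove if $k=0$). By Lemma \ref{lem.upper}, it has exactly $k$ zeros and is slow. Fix $R\geq R_0$, larger than all the zeros of $f$ and $\phi$, at which $\phi(\phi'+\kappa\phi)>0$. Both $f$ and $\phi$ have the sign $(-1)^k$ on $[R,\infty)$.

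The quotient $v_A=(f(\cdot;A)-f)/(A-A_*)$ solves an equation covered by Lemma \ref{lem.alt}, and it converges to $\phi$ in $C^1([0,R])$ as $A\to A_*$. Hence, for $A$ close to $A_*$, there is $c>0$ such that
$$
(-1)^kv_A(\xi)\geq ce^{-\kappa\xi}, \qquad \xi\geq R.
$$
Moreover, $f(\cdot;A)=f+(A-A_*)v_A$ has $k$ zeros in $(0,R]$ and has the sign $(-1)^k$ at $R$.

If $A>A_*$, then $(-1)^kf(\xi;A)\geq c(A-A_*)e^{-\kappa\xi}$ on $[R,\infty)$, so $f(\cdot;A)$ is slow and has no further zeros. If $A<A_*$, the Gaussian decay of $f$ shows that $f(\cdot;A)$ eventually has the sign $(-1)^{k+1}$. It thus vanishes in $(R,\infty)$. By Lemma \ref{lem.alt}, it is slow and vanishes there only once.
\end{proof}

\section{Proofs of the main results}\label{sec.pf}

\subsection{Proof of Theorem \ref{th.class}: the radial classification}

Let $\mathcal F$ be the set of $A\in(0,1]$ for which $f(\cdot;A)$ is fast. The solution $f(\cdot;1)\equiv1$ is slow and $\cZ(1)=0$. By Lemma \ref{lem.mon}, $\mathcal F$ is closed in $(0,1]$ and consists of isolated points. We may therefore list its elements in decreasing order as $A_0>A_1>\cdots$.

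The same lemma shows that $\cZ$ is constant on each component of $(0,1]\setminus\mathcal F$, is right-continuous, and increases by exactly one when $A$ decreases through a point of $\mathcal F$. Hence $\cZ(A_k)=k$, and $\cZ=k+1$ on the component immediately below $A_k$. Lemma \ref{lem.upper} gives $p<p_k$, so $\mathcal F$ has at most $n$ elements.

As $A\to0$, the function $f(\cdot;A)/A$ converges in $C^1_{\rm loc}$ to the radial solution of $\cL v+\alpha v=0$, $v(0)=1$. By the oscillation theorem, this solution has exactly $n$ zeros. Thus $\cZ(A)\geq n$ for small $A$, and $\mathcal F$ has exactly $n$ elements. This proves (a) and (b).

For $f=f_k$, the solution $\phi$ to \eqref{var} has $k$ zeros and is not in $L^2_\rho$, by Lemma \ref{lem.mon}(b). Part (c) then follows from the oscillation theorem. \qed

\subsection{Proof of Theorem \ref{th.stab}: stability and large time behavior}

Once Theorem \ref{th.class} is known, the arguments are adaptations of classical ones for order-preserving gradient flows \cite{Ma,Hi}.

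\begin{proof}[Proof of part (a)]
The lowest eigenvalue is simple and has a positive eigenfunction, which is radial if $f$ is. Theorem \ref{th.class}(c) thus gives $\mu_1(\pm f_0)>0$, and $\mu_1(\pm f_k)<0$ for $k\geq1$.

If $f$ is not radial, one of the functions $v=y_i\partial_jf-y_j\partial_if$ is not identically zero. It solves $\cL v+g'(f)v=0$, and it belongs to $H^1_\rho$ by Lemma \ref{lem.gauss}, applied first to $f$ and then to $v$. It changes sign, since its spherical means vanish. Hence zero is an eigenvalue but not the lowest one, and $\mu_1(f)<0$.
\end{proof}

Note also that $\mu_1(0)=N/2-\alpha<0$. In the rest of this subsection, an \emph{equilibrium} is either zero or a very singular profile.

\begin{proof}[Proof of part (b)]
Let $u(\cdot,0)\in C_c(\real^N)$, not necessarily radial. For $C\geq1$ the function $Cf_0$ is a supersolution to \eqref{ell}, so $|W|\leq Cf_0$ if $C$ is large. Lemma \ref{lem.gauss} and interior parabolic estimates give
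$$
|W|+|\nabla W|+|D^2W|+|\partial_\tau W|\leq C'e^{-|y|^2/6}, \qquad \tau\geq1,
$$
together with uniform local H\"older bounds on these derivatives. The energy
$$
\mathcal E(w)=\int\Big(\frac12|\nabla w|^2-G(w)\Big)\rho\,dy
$$
is therefore bounded along $W$, and $\frac{d}{d\tau}\mathcal E(W)=-\int(\partial_\tau W)^2\rho$. Consequently, every sequence $\tau_j\to\infty$ has a subsequence along which $W(y,\tau_j+\tau)$ converges to an equilibrium, uniformly in $y$ and locally uniformly in $\tau$. The set of these limits is connected in $L^\infty(\real^N)$. For radial data it is finite by Theorem \ref{th.class}, so it is a single point.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $\underline W<\overline W$ be the rescaled solutions, and assume that neither converges to $f_0$ or to $-f_0$. Since $\mu_1(f)$ is continuous with respect to the uniform norm, part (a) shows that $\pm f_0$ are isolated equilibria. By connectedness, all the limits of $\underline W$ and $\overline W$ are then unstable.

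We first show that $V=\overline W-\underline W$ tends to zero uniformly. Otherwise, along some sequence the two solutions converge to unstable equilibria $\underline f\not\equiv\overline f$, and $\underline f<\overline f$ by the strong maximum principle. Let $f$ minimize $\mathcal E$ over $\{w\in H^1_\rho:\underline f\leq w\leq\overline f\}$. Such a minimizer solves \eqref{ell} (see \cite[Section I.2]{St}), so it is an equilibrium.

By instability there is a non-negative $\varphi\in C_c^\infty$ such that $\mathcal E(\underline f+\theta\varphi)<\mathcal E(\underline f)$ for small $\theta>0$. Hence $f\neq\underline f$, and likewise $f\neq\overline f$. Therefore $\underline f<f<\overline f$, and minimality implies that $f$ is stable. By part (a), $f=\pm f_0$. If $f=f_0$, then $\overline f>f_0>0$, while Green's formula gives
$$
\int f_0\,\overline f\,\big(\overline f^{\,p-1}-f_0^{p-1}\big)\rho\,dy=0.
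$$
This is impossible, and the case $f=-f_0$ is symmetric. Thus $V\to0$.

We may now choose $\tau_j\to\infty$ such that $V(0,\tau)\leq V(0,\tau_j)$ for all $\tau\geq\tau_j$. Along a subsequence, both solutions converge to the same unstable equilibrium $f$. In a large ball $B$ centered at the origin there are $\mu>0$ and a positive Dirichlet eigenfunction $\varphi$ with $\cL\varphi+g'(f)\varphi=2\mu\varphi$.

The positive function $V$ solves $\partial_\tau V=\cL V+\Omega V$ with $\Omega$ bounded. Harnack's inequality gives $V(\cdot,\tau_j+1)\geq cV(0,\tau_j)\varphi$ in $B$, with $c>0$ independent of $j$. For fixed $L>1$ and large $j$ we have $\Omega\geq g'(f)-\mu$ on $B\times[\tau_j,\tau_j+L]$. By comparison,
$$
V(0,\tau_j+L)\geq c\,\varphi(0)\,e^{\mu(L-1)}\,V(0,\tau_j).
$$
For large $L$ this contradicts the choice of $\tau_j$.
\end{proof}

\subsection{Proof of Theorem \ref{th.one}: symmetry breaking in dimension one}

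Let $N=1$ and $1<p<2$. The profile equation is now $f''+\xi f'/2+g(f)=0$ on $\real$. Let $\ell(a)$ be the first Dirichlet eigenvalue of $-\cL$ in $L^2_\rho(a,\infty)$. It is continuous and increasing, with $\ell(0)=1$ and $\ell(a)\to\infty$ as $a\to\infty$. Since $\alpha>1$, there is a unique $a_*>0$ with $\ell(a_*)=\alpha$. We start with a standard lemma, based on the comparison argument of \cite{BO}.

\begin{lemma}\label{lem.half}
For $a<a_*$ there is a unique fast solution $F_a$ which vanishes at $a$ and is positive on $(a,\infty)$. The slope $\sigma(a)=F_a'(a)>0$ is continuous on $(-\infty,a_*)$, and $\sigma(a)\to0$ as $a\to a_*$.
\end{lemma}

\begin{proof}
A small multiple of the first Dirichlet eigenfunction of a long interval $(a,R)$, extended by zero, is a subsolution. It lies below the positive very singular profile $f_0$ of \cite{BPT}. This yields a solution $0<F_a\leq f_0$.

Let $F$ and $\tilde F$ be positive fast solutions vanishing at $a$ and at $\tilde a\geq a$, respectively. On a maximal interval where $\tilde F>F$, the Wronskian $\rho(F\tilde F'-F'\tilde F)$ would be increasing, non-negative at the left endpoint and non-positive at the right one. Hence $\tilde F\leq F$, which gives uniqueness and monotonicity in $a$.

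As $a\to a_0\leq a_*$, any limit of $F_a$ is a solution which vanishes at $a_0$ and lies between $0$ and $f_0$. If $a_0<a_*$, it is nonzero by monotonicity, so it equals $F_{a_0}$. If $a_0=a_*$, testing with the first eigenfunction of $(a_*,\infty)$ shows that it is zero. The equation turns this convergence into convergence of the slopes.
\end{proof}

The dipole $f_{\rm d}$ is the odd extension of $F_0$. For $0<w<1$ and $\alpha>1$ we have
\begin{equation}\label{gb}
w(1-w)\leq g(w)\leq-w\ln w\leq\min\{1-w,\,1/e\}.
\end{equation}
Every critical point of $f_{\rm d}$ in $(0,\infty)$ is a strict maximum, so there is exactly one, which we denote by $c$. On $(0,c)$ the dipole is increasing and concave. Part (a) of Theorem \ref{th.one} follows at once from the next two lemmas, in which we write $f=f_{\rm d}$ and $P=-f'/f$.

\begin{lemma}\label{lem.c}
We have $c\to\infty$ as $p\to1$.
\end{lemma}

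\begin{proof}
Assume that $c$ stays bounded along a sequence $p\to1$. Since $0\leq g(f)\leq1-f$ and $f'(c)=0$, Gronwall's lemma on $[0,c]$ gives $1=1-f(0)\leq C(1-f(c))$, with $C$ independent of $p$. By \eqref{gb}, the function $\Omega=g(f)/f$ satisfies $\Omega(c)\geq1/C$. On $[c,\infty)$ we have $P\geq0$, $0<\Omega<\alpha$, and $(P,\Omega)$ is a global solution to
\begin{equation}\label{sys}
P'=P^2-\frac\xi2P+\Omega, \qquad \Omega'=P\Big(1-\frac{\Omega}{\alpha}\Big), \qquad P(c)=0.
\end{equation}
The values $\Omega(c)$ are bounded, for otherwise the inequality $P'\geq(P-\xi/4)^2+\Omega(c)-\xi^2/16$ would force $P$ to blow up in $[c,c+1]$. Also, $P\leq\max\{\xi,2\}$. Indeed, the region $P>\max\{\xi,2\}$ is positively invariant, and $P'\geq P^2/2$ in it.

We can thus pass to the limit along a subsequence. We obtain a global solution to \eqref{sys} with $1/\alpha$ replaced by $0$, starting at some $c\geq0$, such that $\Omega(c)>0$ and $0<P\leq\max\{\xi,2\}$ for $\xi>c$. For this solution, $Y=\xi P'-P$ satisfies
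$$
Y'=2P^2+\Big(2P-\frac\xi2\Big)Y, \qquad Y(c)=c\,\Omega(c)\geq0.
$$
Hence $Y>0$ for $\xi>c$, and $(P/\xi)'=Y/\xi^2>0$. It follows that $P\geq\gamma\xi$ for large $\xi$ and some $\gamma>0$. Then $Y'\geq2\gamma^2\xi^2-\xi Y/2$, which implies $Y\geq\gamma^2\xi$ for large $\xi$. We conclude that $(P/\xi)'\geq\gamma^2/\xi$, so $P/\xi$ is unbounded, a contradiction.
\end{proof}

\begin{lemma}\label{lem.35}
If $\mu_1(f_{\rm d})\leq0$, then $c\leq35$.
\end{lemma}

\begin{proof}
We may assume $c>3$. We first prove that
\begin{equation}\label{bounds}
f(1)\geq\frac14, \qquad f'(1)\leq f(1), \qquad f'(0)\leq3.
\end{equation}
If $f(c)<1/2$, then $P'\geq P^2+1/2$ on $(0,c)$, where $P<0$, and this gives $c\leq\pi/\sqrt2<3$. So $f(c)\geq1/2$. Since $(f')^2/2+G(f)$ is non-increasing, at the points of $(0,c)$ where $f\leq1/4$ we have $(f')^2\geq2\int_{1/4}^{1/2}g>1/16$. This proves the first inequality. The second one follows from concavity. Finally, $(\rho f')'=-\rho g(f)\geq-1$ on $(0,1)$, so that $f'(0)\leq1+e^{1/4}f'(1)\leq3$.

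Let $\mu=\mu_1(f)\leq0$, and let $\varphi>0$ be the corresponding eigenfunction, normalized by $\varphi(0)=f'(0)$. It is even, and it is fast by Lemma \ref{lem.alt}. The Wronskians
$$
\cW=\rho(f\varphi'-f'\varphi), \qquad \mathcal V=\rho(f'\varphi'-f''\varphi)
$$
satisfy on $(0,\infty)$
$$
\cW'=(f^{p-1}-\mu)\rho f\varphi, \qquad \mathcal V'=\Big(\frac12-\mu\Big)\rho f'\varphi.
$$
Thus $\cW$ increases from $-f'(0)^2$ to $0$. Since $\mathcal V(0)=0$, we have $\mathcal V>0$ on $(0,c)$, so $\varphi/f'$ increases and $\varphi\geq f'$ there. Consequently, on $(1,c)$,
$$
\mathcal V\geq\frac12\int_0^1(f')^2\,d\xi\geq\frac{f(1)^2}{2}.
$$
On the other hand, $\cW<0$ means $\varphi'<\varphi f'/f$, and this gives $\mathcal V\leq\rho f\varphi P'$ on $(0,c)$. Combining these facts, we find $P'>0$ and
$$
\cW'\geq f(1)^{p-1}\rho f\varphi\geq\frac{f(1)^{p+1}}{2P'} \qquad \text{on } (1,c).
$$
We integrate and apply the Cauchy--Schwarz inequality, noting that $\int_1^cP'=f'(1)/f(1)\leq1$:
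$$
f'(0)^2\geq\frac{f(1)^{p+1}}{2}\int_1^c\frac{d\xi}{P'}\geq\frac{f(1)^{p+1}}{2}(c-1)^2.
$$
By \eqref{bounds} and $p<2$, we get $(c-1)^2\leq18\cdot64<34^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.one}, part (b)]
Let $p$ be such that $\mu_1(f_{\rm d})>0$. We first show that $\sigma'(0)>0$. For small $a\neq0$, the difference $v_a=F_a-f_{\rm d}$ is a fast solution to a linear equation whose coefficient $\Omega_a$ converges locally uniformly to $g'(f_{\rm d})$ as $a\to0$. Normalize $v_a$ so that its Cauchy data at $a$ have unit length. Along subsequences, the normalized functions converge in $C^1_{\rm loc}$ to a nontrivial solution $v$ of $\cL v+g'(f_{\rm d})v=0$ on $[0,\infty)$.

The inequality in (F) passes to the limit, so $v$ is fast. Two fast solutions have zero Wronskian, hence $v$ is unique up to a factor. Strict stability, tested with $v(|\cdot|)\in H^1_\rho$, yields
$$
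0<\int_0^\infty\big((v')^2-g'(f_{\rm d})v^2\big)\rho\,d\xi=-v(0)v'(0).
$$
Thus $v_a'(a)/v_a(a)\to-\beta$ for some $\beta>0$. Since $v_a(a)=-f_{\rm d}(a)$ and $f_{\rm d}''(0)=0$,
$$
\sigma(a)=f_{\rm d}'(a)-f_{\rm d}(a)\frac{v_a'(a)}{v_a(a)}=\sigma(0)\big(1+\beta a+o(a)\big) \qquad \text{as } a\to0.
$$

It follows that $\sigma(a)-\sigma(-a)$ is positive for small $a>0$. By Lemma \ref{lem.half}, it is continuous and tends to $-\sigma(-a_*)<0$ as $a\to a_*$. It therefore vanishes at some $\xi_0\in(0,a_*)$. The function
$$
f(\xi)=F_{\xi_0}(\xi) \ \text{ for } \xi\geq\xi_0, \qquad f(\xi)=-F_{-\xi_0}(-\xi) \ \text{ for } \xi\leq\xi_0
$$
is then of class $C^1$ across $\xi_0$. It is a very singular profile whose only zero is $\xi_0$, and $f'(\xi_0)=\sigma(\xi_0)>0$.
\end{proof}

\end{document}
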